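# Quantum order by disorder on the deformed triangular lattice: stripe order and its melting temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spin-1/2 XXZ model on a deformed triangular lattice has a subextensive set of classical ground states. A partial fourth-order calculation and tensor-network data indicate that the spin exchange $J$ selects straight stripes. We prove this for small $J$ of either sign, throughout the degenerate region of couplings and fields. We first obtain the complete selection energy $\kappa\propto J^4$, which exceeds the earlier value by a factor of up to $7/3$. We then prove long-range stripe order from zero temperature up to a temperature $T_*$ that vanishes only as $1/\ln(1/|J|)$, and so lies far above $\kappa$. For nonzero diagonal Ising coupling our threshold is sharp: as $J\to0$, the order parameter falls from one to zero within a vanishing interval of inverse temperatures. The results also apply to the half-filled lobe of tilted dipolar hard-core bosons.

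## I. Introduction

Fluctuations can select an ordered state among classically degenerate ones, which is known as order by disorder (OBD) [1]. A simple setting is the triangular Ising antiferromagnet with strengthened horizontal bonds. Each row is Néel ordered and can be flipped at no cost, so straight stripes are degenerate with kinked and mixed patterns. The same degeneracy occurs in buckled colloidal monolayers, where entropy favors the stripes [2].

Wu, Suzuki, Kawashima and Tu [3] proposed a quantum version based on circular Rydberg atoms. They evaluated a fourth-order ring exchange by real space perturbation theory and found that it favors the stripes. They supported this by tensor-network calculations at zero diagonal Ising coupling. Related boson models were simulated in Ref. [4]. These studies do not establish long-range order, and Ref. [3] does not determine the temperature at which it is lost.

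Rigorous methods for quantum-induced order exist [5–7], and we borrow their local unitary transformations and space-time contours. They are designed for temperatures below the induced energy scale, here $J^4$. Classical triangular antiferromagnets with further-neighbor couplings have been analyzed through domain walls and the five-vertex model [8,9]. The stochastic point of such vertex models is known to describe the asymmetric exclusion process and to mark a first-order transition [10]. Reading Ising weights as a Markov process goes back to disorder solutions [11]. Our new step is to turn this stochastic structure into a contour estimate for the quantum model that holds up to the melting point.

In the following, we state the theorem and complete the perturbative calculation. We then prove that the stripes are stable below $T_*$ and melt at $T_*$. Finally we apply the result to dipolar bosons. Technical steps are given in the Appendices.

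## II. Quantum OBD effect

### A. Model and main result

The sites are $(x,y)$ with $y\in\mathbb Z$ and $x\in\mathbb Z+y/2$. The Hamiltonian is

$$
H=J\sum_{\langle ij\rangle}(S_i^+S_j^-+S_i^-S_j^+)+V\sum_{\rm horiz}S_i^zS_j^z+W\sum_{\rm diag}S_i^zS_j^z-B\sum_iS_i^z. \tag{1}
$$

In the notation of Ref. [3], $V=J_h^z$ and $W=J_d^z$. We write $\sigma_i=2S_i^z$.

Each horizontal bond $b$ is the short diagonal of a diamond, whose left, right, upper and lower corners we call $l,r,u,d$. Define

$$
n_b=\tfrac12(1+\sigma_l\sigma_r),\qquad k_b=\tfrac12(1+\sigma_u\sigma_d).
$$

We say that $b$ carries a *wall* if $n_b=1$ and a *kink* if $k_b=1$. Their total numbers are $N$ and $K$, and their densities are $\bar n$ and $\bar k$. Every diagonal bond borders two diamonds, so the classical part of Eq. (1) is, up to a constant,

$$
H_0=\sum_b n_bg_b,\qquad g_b=\tfrac12\Big[V+\tfrac W2\sigma_l(\sigma_u+\sigma_d)-B\sigma_l\Big]. \tag{2}
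$$

The smallest wall energy is

$$
g=\tfrac12(V-|W|-|B|),
$$

and we assume $g>0$. The classical ground states are then the wall-free configurations. Four of them have no kinks. These are the stripes $\sigma^q$, with $q=1,2$ denoting the two orientations and $q=3,4$ their spin reverses. The stripe order parameter $m$ of a periodic state is given by

$$
m^2=\lim_{\Lambda\uparrow}\sum_{q=1}^2\Big\langle\Big(\frac1{|\Lambda|}\sum_{i\in\Lambda}\sigma_i^q\sigma_i\Big)^2\Big\rangle .
$$

We will show that a kink costs

$$
\boxed{\kappa=\frac{J^4}{(2V-W)^2}\left[\frac1V+\frac{8W^2}{3V(3V-W)(3V-2W)}\right]} \tag{3}
$$

at leading order. Define $\beta_*=1/T_*$ by

$$
\boxed{\beta_*\kappa=\nu e^{-\beta_*g}},\qquad \nu=\begin{cases}1/2,&B=0,\\ 1/4,&B\ne0.\end{cases} \tag{4}
$$

Thus $T_*\simeq g/[4\ln(V/|J|)]$. An equilibrium state means an infinite-volume thermal (KMS) state, or a ground state if $\beta=\infty$.

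**Theorem.** *Fix $V,W,B$ with $g>0$ and $W\neq0$, and let $\delta,\varepsilon>0$. The following hold for all sufficiently small $|J|>0$.*

*(a) For every $\beta\in[\beta_*+\delta,\infty]$ and each stripe $q$, there is a periodic equilibrium state with $\sigma_i^q\langle\sigma_i\rangle\ge1-\varepsilon$ at every site. In particular, it has $m\ge1-\varepsilon$. Moreover, every periodic equilibrium state has $\bar n,\bar k\le\varepsilon$.*

*(b) For $\beta\in[\beta_0,\beta_*-\delta]$, with $\beta_0$ independent of $J$, every periodic equilibrium state has $\bar k\ge\frac12-\varepsilon$.*

*(c) If $\delta$ is small enough, depending on $\varepsilon$, every periodic equilibrium state at $\beta=\beta_*-\delta$ has $m\le\varepsilon$.*

*For $W=0$, statements (a) and (c) hold if $\delta$ is instead large enough, depending on $\varepsilon$.*

The theorem therefore locates the inverse melting temperature with additive error $o(1)$ when $W\ne0$, and $O(1)$ when $W=0$. Below, $C$ denotes constants independent of $J$, $\beta$ and the volume.

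### B. Real space perturbation theory

Take a wall-free configuration on a large torus. No process of fixed order connects it to another one, so nondegenerate perturbation theory applies. Flipping a set $F$ of spins at fixed total $S^z$ costs

$$
V|F|+\sum_{\langle ij\rangle\subset F}J^z_{ij}\sigma_i\sigma_j, \tag{5}
$$

where $J^z_{ij}$ is $V$ or $W$. Exchanging an antiparallel diagonal pair costs $\Delta=2V-W$. Every site has exactly one such bond going up and one going down.

We sort the terms by the bonds on which the exchange acts. By Eq. (5), a term depends only on the spins at the ends of these bonds. Each site must be acted on an even number of times.

The terms confined to two adjacent rows sum to a constant, since the four configurations of those rows are related by $x\to x+1$ and $x\to-x$. This covers the second and third orders. At fourth order there remain ring exchanges on a diamond, and pairs of bonds each used twice.

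*Ring exchange.* On a kinked diamond, one minority spin travels around the ring in either direction. The intermediate energies are $\Delta,V,\Delta$. On an unkinked diamond, each direction allows two orderings, with intermediate energies $\Delta,V,\Delta$ and $\Delta,2V,\Delta$. Hence

$$
E^{\rm ring}_{\rm kink}-E^{\rm ring}_{\rm stripe}=\frac{J^4}{\Delta^2V}. \tag{6}
$$

This is the splitting found in Ref. [3].

*Pairs of bonds.* Two disjoint antiparallel diagonal bonds form a four-level system with energies $0,\Delta,\Delta,2\Delta+v$, where $v$ is their mutual term in Eq. (5). Their mixed fourth-order energy is

$$
f(v)=\frac{2J^4}{\Delta^3}-\frac{4J^4}{\Delta^2(2\Delta+v)}.
$$

There are four kinds of interacting pairs that span more than two rows.

1. A horizontal bond and a diagonal bond span three rows. Flipping the row of the horizontal bond is the same as translating it, which only permutes these terms.
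2. Two diagonal bonds span four rows. Each bond meets one such partner above it with $v=W$ and one with $v=-W$, in every configuration.
3. Two diagonal bonds share a site and span three rows. The three spins have the same couplings whether the path is straight or bent.
4. One diagonal bond goes up from a site, and the other goes down from its horizontal neighbor.

Only the last kind depends on the configuration. There are two such pairs for each diamond. They have $v=-V$ and $v=-V+2W$ if the diamond is unkinked. Both have $v=-V+W$ if it is kinked. Therefore

$$
E^{\rm pair}_{\rm kink}-E^{\rm pair}_{\rm stripe}=\frac{4J^4}{\Delta^2}\left[\frac1{3V}+\frac1{3V-2W}-\frac2{3V-W}\right]. \tag{7}
$$

Adding Eqs. (6) and (7) gives Eq. (3). Through fourth order, every wall-free configuration thus has energy $\text{const}+\kappa K$.

The contribution (7) is absent from Ref. [3]. It vanishes at $W=0$, is positive otherwise, and reaches $4/3$ of the ring term as $W\to V$.

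To go beyond a formal series we use an exact normal form, proved in Appendix A.

**Lemma 1.** *There is a finite-range anti-Hermitian interaction $G$ of strength $O(J)$ such that, up to a constant,*

$$
H'=e^GHe^{-G}=E+\sum_A\Phi_A+\sum_AR_A,\qquad E=H_0+\kappa K. \tag{8}
$$

*The terms are Hermitian, supported on connected sets $A$, and covariant under translations and $y\to-y$. The $\Phi_A$ have bounded range and norm $O(J)$, and annihilate every configuration with no wall in $A$. For each fixed $a$ and small $J$,*

$$
\sup_i\sum_{A\ni i}e^{a|A|}\|R_A\|\le C_a|J|^5 .
$$

In infinite volume, conjugation by $e^G$ is an automorphism that maps equilibrium states of $H'$ to those of $H$. It changes each $\sigma_i$ by $O(J)$ in norm. It therefore suffices to prove the theorem for $H'$.

### C. Stability of the stripes

On a diagonal bond, let $\eta=\pm\,{\rm sgn}(W)\,\sigma_i\sigma_j$, where the sign is that of the bond's slope and ${\rm sgn}\,0=1$. Call $\eta=1$ a particle and $\eta=-1$ a hole. A generic vertical line crosses a column of these variables, and we regard $x$ as time.

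Let $\eta^-,\eta^+$ be the lower and upper variables on the left side of a diamond. They are copied to its right side if $n_b=0$, and both are reversed if $n_b=1$. A kink means $\eta^-\ne\eta^+$.

Put $c_b=1$ if $g_b=g$, and $c_b=0$ otherwise. Walls with $c_b=1$ are called *cheap*, and the others *expensive*. For $W\ne0$, we have $c_b=1$ precisely when

$$
a_b:=\tfrac12k_b+\tfrac14(\eta^--\eta^+)=1
$$

and, if $B\neq0$, also $\sigma_l={\rm sgn}B$. A cheap wall thus moves a particle up into a hole, as in the totally asymmetric simple exclusion process (TASEP).

For $W\ne0$ we have the counting relation

$$
\Big|\sum_bc_b-\nu K\Big|\le2N. \tag{9}
$$

It holds on a torus, for finite perturbations of a stripe, and for the densities of a translation-invariant measure. To prove it, note that each diagonal bond is a left edge of one diamond and a right edge of another. Hence

$$
\sum_b\sigma_l(\sigma_u+\sigma_d)=\sum_bn_b\sigma_l(\sigma_u+\sigma_d),
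$$

which gives $|\sum a_b-K/2|\le N/2$. Also, $a_b\sigma_l$ changes sign under a unit horizontal shift unless one of three bonds carries a wall. Thus $|\sum a_b\sigma_l|\le3N$, and Eq. (9) follows.

Now tile the plane by blocks $[j\ell,(j+1)\ell)\times[(j'-\frac12)h,(j'+\frac12)h)$ with $\ell$ and $h$ odd. For a block $D$, let $D^+$ be the $3\times3$ array of blocks centered on it. Let $\mathcal N(\sigma)$ count the blocks for which $\sigma$ is not a stripe on $D^+$.

**Lemma 2.** *Fix $\lambda>0$ and $\delta>0$. If $W=0$, take $\delta$ large depending on $\lambda$. For small $J$ one can choose $h=O(1)$ and $\ell=O(1/\beta_*\kappa)$ such that, for every finite set $Y$ of blocks and every $q$,*

$$
\sum_\sigma e^{-(\beta_*+\delta/2)E(\sigma)+\lambda\mathcal N(\sigma)}\le e^{|Y|}. \tag{10}
$$

*The sum runs over finite perturbations of $\sigma^q$ whose walls and kinks are all centered in $Y$.*

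*Proof.* Let $W\ne0$ and put $z_*=e^{-\beta_*g}$ and $\alpha=e^{-g\delta/6}$. At inverse temperature $\beta_*+\delta/2$, a cheap wall has weight $\alpha^3z_*$. An expensive wall has weight at most $\gamma^2z_*$, for some $\gamma$ that tends to zero with $J$.

Generate a random configuration from left to right, starting from $\sigma^q$. At each diamond centered in $Y$, create a wall with odds $\zeta_b=\alpha z_*$ if $c_b=1$, and $\zeta_b=\gamma z_*$ otherwise. This is well defined because $c_b$ depends only on earlier choices. The resulting probability is

$$
\mathbb P(\sigma)=\prod_b\frac{\zeta_b^{n_b}}{1+\zeta_b}.
$$

By Eq. (9),

$$
\prod_b(1+\zeta_b)\le\exp\big[\alpha z_*(\nu K+2N)+\gamma z_*\ell h|Y|\big].
$$

Let $N_c$ and $N_e$ count the cheap and expensive walls. Since $\beta_*\kappa=\nu z_*$, we obtain for small $J$

$$
e^{-(\beta_*+\delta/2)E}\le\mathbb P(\sigma)\,e^{\gamma z_*\ell h|Y|}\,\alpha^{N_c}(2\gamma)^{N_e}e^{-(1-\alpha)\nu z_*K}. \tag{11}
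$$

Next we bound $\mathcal N$, taking $h\ge5$. Suppose that the $5\times5$ array centered on $D$ contains no expensive wall, fewer than $h/2$ cheap walls, and fewer than $\ell/2$ kinks. It then has a wall-free row above $D^+$, another below $D^+$, and a vertical line that meets no kink.

Between these two rows, all $\eta$ on that line are equal. A cheap wall needs unequal values on both of its sides. Moving the line left or right, we therefore meet no wall, and $\sigma$ is a stripe on $D^+$. Each diamond is centered in 25 such arrays, so

$$
\mathcal N\le25\,(N_e+2N_c/h+2K/\ell).
$$

Choose $h$ with $50\lambda/h\le\ln(1/\alpha)$. Let $\ell$ be the smallest odd integer with $50\lambda/\ell\le(1-\alpha)\nu z_*$. For small $J$ we have $2\gamma\le e^{-25\lambda}$ and $\gamma z_*\ell h\le1$. The last three factors in Eq. (11) then absorb $e^{\lambda\mathcal N}$, and summing $\mathbb P$ proves Eq. (10).

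For $W=0$, treat every wall as expensive and take $\alpha=1/2$ and $\gamma=e^{-g\delta/4}$. Equation (9) is not needed, and the conditions on $\gamma$ hold for large $\delta$. ∎

Appendix B converts Lemma 2 into a convergent expansion for $H'$, uniformly in $\beta\ge\beta_*+\delta$. This yields the four states in part (a).

### D. Melting of the stripes

A periodic equilibrium state can be averaged over translations without changing $m$, $\bar n$ or $\bar k$. Translation-invariant equilibrium states maximize

$$
\Psi_\beta=s-\beta e,
$$

where $s$ and $e$ are the entropy and energy densities. At $\beta=\infty$ they minimize $e$ [12].

Put $z=e^{-\beta g}$. In this subsection, error terms refer to $J\to0$ and $\beta\to\infty$ with $\beta\le\beta_*+\delta$. In this range $\beta J\to0$ and $\beta\kappa=O(z)$, so $\beta|J|^5=o(z)$.

Take any translation-invariant state, and let $\mathsf P$ be its distribution of the $\sigma_i$. Its entropy density is at most that of $\mathsf P$, with equality for diagonal states. Lemma 1 gives

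$$
e=\mathsf P[n_bg_b]+\kappa\bar k+O(|J|\bar n+|J|^5).
$$

Order the sites lexicographically, by $x$ and then $y$. Let $\pi_b$ be the conditional probability of a wall on $b$, given all spins preceding $r$. The entropy density of $\mathsf P$ is the mean binary entropy of $\pi_b$.

Let $p_b=1/(1+e^{\beta g_b})$, and let $I$ be the mean relative entropy of ${\rm Bernoulli}(\pi_b)$ with respect to ${\rm Bernoulli}(p_b)$. Since $g_b$ depends only on preceding spins,

$$
s(\mathsf P)-\beta\mathsf P[n_bg_b]=\mathsf P\big[\ln(1+e^{-\beta g_b})\big]-I=z\,\mathsf P[c_b]-I+o(z).
$$

The relative entropy is at least $(\sqrt{\pi_b}-\sqrt{p_b})^2$. It follows that

$$
\bar n\le2I+2z,\qquad \mathsf P|\pi_b-p_b|\le\sqrt{2I(\bar n+z)}. \tag{12}
$$

For $W\ne0$, combining these estimates with Eq. (9) gives

$$
\Psi_\beta\le(\nu z-\beta\kappa)\bar k-I/2+o(z). \tag{13}
$$

The coefficient of $\bar k$ changes sign exactly at $\beta_*$.

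*End of the proof of (a).* Let $\beta_1=\beta_*+\delta$, and consider an equilibrium state at $\beta\ge\beta_1$. Comparison with a translation-averaged stripe gives $e-s/\beta\le C|J|^5$. Since $s\ge0$, this implies $\Psi_{\beta_1}\ge-o(z)$, with $z$ evaluated at $\beta_1$. As $\beta_1\kappa\ge e^{g\delta}\nu z$, Eqs. (12) and (13) force $\bar k\to0$ and $\bar n\to0$.

*Proof of (b).* Appendix C constructs a state with

$$
\Psi_\beta\ge\tfrac12(\nu z-\beta\kappa)-o(z). \tag{14}
$$

Every equilibrium state therefore satisfies

$$
(\nu z-\beta\kappa)\big(\bar k-\tfrac12\big)\ge I/2-o(z). \tag{15}
$$

For $\beta\le\beta_*-\delta$ we have $\beta\kappa\le e^{-g\delta}\nu z$, which proves (b).

*Proof of (c).* Suppose that (c) fails. Then there is a sequence of equilibrium states with $m>\varepsilon$ and $\delta\to0$, along which $J\to0$ as fast as we please. By Eq. (15), we can arrange that $I=o(z)$ and $\liminf\bar k\ge1/2$. Equation (12) then gives

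$$
\bar n=O(z),\qquad \mathsf P|\pi_b-zc_b|=o(z).
$$

Let $\varphi$ be a function of finitely many $\eta$ on a vertical line. Move the line two units to the right, crossing the relevant diamonds in lexicographic order. At $b$, the function changes by $n_b\nabla_b\varphi$, where $\nabla_b\varphi$ is the effect of reversing $\eta^\pm$. This quantity depends only on spins preceding $r$. By translation invariance,

$$
0=\sum_b\mathsf P[n_b\nabla_b\varphi]=z\sum_b\mathsf P[c_b\nabla_b\varphi]+o(z).
$$

With probability $1-O(z)$, none of these diamonds carries a wall. The two diamonds in row $y$ then have $\sum c_b=4\nu a_y$, where $a_y$ indicates a particle below that row and a hole above it. Hence

$$
\mathsf P\Big[\sum_ya_y\nabla_y\varphi\Big]\to0. \tag{16}
$$

The expression in brackets is the TASEP generator applied to $\varphi$. Any limiting distribution of the column is therefore stationary for TASEP. It is also shift invariant, because neighboring vertical lines agree locally with probability $1-O(z)$.

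By Liggett's theorem [13], a shift-invariant stationary measure of TASEP is a mixture of Bernoulli product measures. At particle density $\rho$, the kink density is $2\rho(1-\rho)$. Since $\liminf\bar k\ge1/2$, only $\rho=1/2$ occurs.

The product of two distinct spins $\sigma_{(0,2j)}$ is, up to sign, a product of variables $\eta$. These spins thus become uncorrelated. Translation invariance and Jensen's inequality give, for every $n$,

$$
m^2\le2\,\mathsf P\Big[\Big(\frac1n\sum_{j=1}^n(-1)^j\sigma_{(0,2j)}\Big)^2\Big]\longrightarrow\frac2n.
$$

This contradicts $m>\varepsilon$.

*The case $W=0$.* Here $\mathsf P[c_b]=2\nu+O(\bar n)$, so Eq. (13) is replaced by

$$
\Psi_\beta\le2\nu z-\beta\kappa\bar k-I/2+o(z).
$$

The argument for (a) gives $\bar k\le2e^{-g\delta}+o(1)$ and $\bar n\to0$.

For (c), use the Gibbs measure of $H_0$ as the trial state. It has $I=0$ and $\Psi_\beta\ge2\nu z-\beta\kappa-o(z)$. Equilibrium states thus have $I\le2\beta\kappa+o(z)$, and $I/z\to0$ when $J\to0$ and then $\delta\to\infty$. Equation (16) follows with $a_y$ replaced by 1. For a product $\varphi$ of two spins in the column, it reads $-4\mathsf P[\varphi]\to0$. We conclude as before. ∎

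## III. Dipolar hard-core bosons

Reference [3] also considers hard-core bosons with hopping $t$, chemical potential $\mu$, and nearest-neighbor dipolar interactions at polar angle $\theta$. This is Eq. (1) with

$$
J=-t,\qquad W=V\big(1-\tfrac94\sin^2\theta\big),\qquad B=\mu-V-2W.
$$

Our hypothesis becomes

$$
0<\sin^2\theta<\tfrac89,\qquad |\mu-V-2W|<V-|W|.
$$

This is the whole interior of the classical half-filled lobe. Indeed, for $g<0$, Eq. (2) shows that a three-sublattice or uniform configuration has lower energy than the wall-free ones.

At every point of the lobe, the theorem gives four stripe solids for small $t$. For $\sin^2\theta\ne4/9$, it also gives their asymptotic melting temperature through Eq. (4). At the angles $\theta=0.4$, $0.5$ and $0.6$ studied in Ref. [3], the pair processes increase $\kappa$ by about 29%, 12% and 3%.

## IV. Conclusion

We have proved that quantum fluctuations select the stripes and have obtained the complete leading selection energy. The order survives to temperatures far above this energy, because the domains in a row are exponentially long. For $W\ne0$, it melts where the walls that cut these domains realize an exclusion process.

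Our results require small $J$, and we have not computed an explicit bound on it. They do not cover the strong-exchange regime explored numerically in Ref. [3]. The jump of $m$ is established in the limit $J\to0$. We do not prove that the transition is first order at fixed $J$, or that $m$ vanishes exactly above it. As in Ref. [3], long-range interaction tails are omitted.

## Appendix A: Local unitary transformation

We use the local Schrieffer–Wolff construction of Ref. [5]. Let $O$ be Hermitian and supported in a finite set $A$. Let $H_A$ be the sum of the terms of Eq. (2) whose diamonds meet $A$. Write $P$ for the projector onto its kernel and $Q=1-P$, so that $H_A\ge gQ$. Define

$$
\Gamma(O)=H_A^{-1}QOP-\text{h.c.}
$$

The operator $H_0-H_A$ commutes with $\Gamma(O)$. Therefore

$$
O+[\Gamma(O),H_0]=POP+QOQ.
$$

The term $POP$ is diagonal, because a configuration with no walls touching $A$ is determined by its spins outside $A$.

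Set $G=\sum_{j=1}^4J^jG_j$. The coefficient of $J^j$ in $e^GHe^{-G}$ is $[G_j,H_0]$ plus a sum of bounded-range terms $O$ built from the earlier $G_{j'}$. Choose $G_j=\sum\Gamma(O)$, keeping the decomposition covariant. The terms $QOQ$ have the property required of $\Phi_A$.

An $n$-fold commutator of $G$ with a local term consists of at most $C^nn!$ terms, with connected supports of size at most $C(n+1)$. The Lie series thus converges in the norm of Lemma 1 for small complex $J$. Its Taylor remainder after fourth order is $R$, and it obeys the stated bound.

It remains to identify $\sum POP$. On a large torus, every wall-free $|\sigma\rangle$ is an eigenvector of $H'$ through fourth order. The series $e^{-G}|\sigma\rangle$ then solves the Rayleigh–Schrödinger equations for $H$ to that order and has no component on other wall-free configurations. By Sec. II B, $\sum POP=\text{const}+\kappa K$ on all wall-free configurations.

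Call a local diagonal term *trivial* if it vanishes whenever there is no wall within a fixed distance. Such terms can be included in $\Phi$. Expand $\sum POP-\text{const}-\kappa K$ in translation sums of spin monomials.

An odd monomial becomes trivial when averaged with its unit horizontal translate. For an even monomial, the translation sum is determined, up to sign and trivial terms, by the set of rows containing an odd number of its spins. Sets that are not vertical translates of one another give linearly independent functions on the wall-free configurations. All their coefficients must therefore vanish, and only trivial terms remain. This proves Lemma 1.

## Appendix B: Contour expansion

We follow the space-time formulation of Pirogov–Sinai theory [6], with the blocks of Lemma 2. Fix a large constant $\lambda$, and let $\beta_1=\beta_*+\delta\le\beta<\infty$. Divide imaginary time into $M$ slices of thickness $\tau\in[\beta_1,2\beta_1]$. A *cube* is a block times a closed slice.

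**Contours.** Freeze the spins to $\sigma^q$ outside a large rectangle of blocks. Keep $E$, together with those $\Phi_A$ and $R_A$ supported inside the rectangle. Expand the trace of $e^{-\beta H'}$ by Duhamel's formula around $E$. This gives a sum over spin histories with inserted operators.

A cube over $D$ is *good*, with label $q'$, if throughout its slice the history equals $\sigma^{q'}$ on $D^+$ and no inserted operator meets $D^+$. Otherwise it is *bad*. Touching good cubes have equal labels.

A contour $Y$ is a connected component of bad cubes, together with the adjacent labels. Since $\mathbb R^2\times S^1$ embeds in $\mathbb R^3$, a thin neighborhood of $Y$ meets each complementary component in a connected surface. Each component therefore has a single label.

Every inserted operator, and every nonzero term of $E$, belongs to one contour. The partition function is thus a sum over non-touching contours with matching labels, with weight $\prod\xi(Y)$. Here $\xi(Y)$ sums the histories having $Y$ as their only contour.

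**Bound on the weights.** Let $Y_j$ be the blocks of $Y$ in slice $j$. A bad cube either is counted by $\mathcal N$ throughout the slice, or has an inserted operator meeting $D^+$. Hence

$$
|Y_j|\le\frac1\tau\int_{\text{slice }j}\mathcal N+9\sum_{\text{insertions in }j}|A|.
$$

Let $\mathcal H_j$ be spanned by the configurations in Lemma 2 for the set $Y_j$ and the exterior label. On this space define the real symmetric matrix

$$
\tilde H_j=E-\frac\lambda\tau\mathcal N-\sum_{A\subset Y_j}e^{9\lambda|A|}\big(|\Phi_A|+|R_A|\big),
$$

where absolute values are taken entry by entry. Extend $e^{-\tau\tilde H_j}$ by zero outside $\mathcal H_j$. Taking absolute values of the history weights and dropping the other constraints gives

$$
e^{\lambda|Y|}|\xi(Y)|\le{\rm Tr}\prod_je^{-\tau\tilde H_j}\le\prod_j{\rm Tr}\,e^{-\tau\tilde H_j}.
$$

The last step uses submultiplicativity of the trace norm.

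A symmetric matrix with nonnegative entries is bounded above by the diagonal matrix of its row sums. The row sums of $|R_A|$ are at most $2^{|A|}\|R_A\|$, and likewise for $\Phi_A$. Lemma 1 and $N\le E/g$ then give

$$
\tilde H_j\ge(1-C_\lambda|J|)E-\frac\lambda\tau\mathcal N-C_\lambda|J|^5\ell h|Y_j|.
$$

For small $J$, we have $\tau(1-C_\lambda|J|)\ge\beta_*+\delta/2$ and $\tau|J|^5\ell h=O(J)$. Monotonicity of the trace and Lemma 2 yield

$$
|\xi(Y)|\le e^{-(\lambda-2)|Y|}. \tag{B1}
$$

The same bound holds with a spin inserted. Neither the sign of $J$ nor the size of $M$ enters.

**Convergence.** Let $Z_q(\Omega)$ be the contour sum with exterior label $q$ in a region $\Omega$. Iterating the sum over external contours writes it as a gas of non-touching contours with exterior label $q$ and weights

$$
w(Y)=\xi(Y)\prod_{q'}\frac{Z_{q'}({\rm Int}_{q'}Y)}{Z_q({\rm Int}_{q'}Y)}.
$$

Here ${\rm Int}_{q'}Y$ is the union of the finite complementary components with label $q'$.

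At most $C^n$ contours of size $n$ contain or surround a given cube. We use the following consequence of the Kotecký–Preiss theorem [14]. If $|w(Y)|\le e^{-\lambda'|Y|}$ with $\lambda'$ large, then $\ln Z$ is an absolutely convergent sum over clusters. The clusters of total size $n$ through a given cube have total absolute weight at most $e^{-\lambda'n/2}$.

We prove $|w(Y)|\le e^{-(\lambda-3)|Y|}$ by induction on the volume $|Y\cup{\rm Int}\,Y|$. The contours of smaller volume form a convergent gas for each exterior label.

The translation by $(\ell,0)$ and the reflection $y\to-y$ preserve the blocks and the interaction. They act transitively on the four stripes, because $\ell$ is odd. The four gases therefore have the same bulk free energy. Each is periodic with fixed period $2\times4$ in the block lattice.

The logarithm of the ratio in $w(Y)$ is consequently a boundary term. Its modulus is at most $Ce^{-(\lambda-3)/2}|Y|\le|Y|$. Together with Eq. (B1), this closes the induction.

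**Order.** Consider $\sigma_i$ at time zero. It equals $\sigma_i^q$ unless an external contour $Y$ contains or surrounds its cube.

The normalized weight for $Y$ to be external is $w(Y)$ times a ratio of partition functions. The logarithm of that ratio involves only clusters with a contour touching or surrounding $Y$, so its modulus is at most $|Y|$.

If the cube lies in $Y$, use Eq. (B1) with the spin inserted. If it lies in the interior, the remaining factor is a normalized spin expectation in a smaller region. By induction on the region, this factor has modulus at most 2. Thus

$$
|\langle\sigma_i\rangle-\sigma_i^q|\le3\sum_{n\ge1}C^ne^{-(\lambda-4)n}\le\varepsilon/2
$$

for large $\lambda$, uniformly in the volume and in $\beta$.

Infinite-volume limit points are KMS states, and their limit points as $\beta\to\infty$ are ground states [12]. Averaging over the translations that preserve $\sigma^q$ makes them periodic. Undoing the unitary transformation changes $\langle\sigma_i\rangle$ by $O(J)$. This gives the states in part (a).

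## Appendix C: Trial state

Let $L$ be an even integer closest to $z^{-1/2}$, and put $p=2\nu Lz$. Cut the $x$ axis into windows of length $L$. In each window, update first the even rows and then the odd rows. If a row has a particle below it and a hole above it, exchange them with probability $p$, using independent coins.

Choose $\rho=\frac12+O(p)$ with $\rho^2(1-p)=(1-\rho)^2$. Take the product measure with density $\rho$ below each even row and $1-\rho$ above it. The first update interchanges the two densities, and the second restores them. This defines a stationary process in which each update is allowed with probability $\rho^2$.

Represent each exchange by a wall in its window. If neither adjacent row has an exchange in that window, place the wall uniformly among the $2\nu L$ cheap positions. Otherwise use the first cheap position for an even row and the last for an odd row. All walls are then cheap. The second alternative has probability $O(p^2)$ per row and window.

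The variables $\eta$ determine the spins up to a global sign, which we choose at random. Averaging over translations gives a diagonal state with

$$
\bar n=\rho^2p/L,\qquad \bar k=\tfrac12+O(p).
$$

The configuration determines both the exchanges and the wall positions. By the chain rule for entropy,

$$
s\ge\frac{\rho^2p}{L}\big[1-\ln p+\ln(2\nu L)\big]-O(\beta p^2/L).
$$

Since $\ln(2\nu L/p)=\beta g$ and $\beta p\to0$,

$$
s-\beta g\bar n\ge\frac p{4L}-o(z)=\frac{\nu z}2-o(z).
$$

The kinks lower $\Psi_\beta$ by $\beta\kappa/2+o(z)$, and $\Phi$ and $R$ contribute $o(z)$. This proves Eq. (14).
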